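\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\Ar}{\mathfrak A}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Bass--Tate lemma and polylogarithms modulo 2]
{The Koszul form of the Bass--Tate lemma\\
and multiple polylogarithms modulo 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $F$ be an infinite field of characteristic different from~$2$.
Denote by $A(F)$ its Milnor K-theory ring modulo~$2$; by Voevodsky's
theorem~\cite{Voe}, this is the ring $H^*(G_F,\Z/2)$.
The \emph{Koszulity conjecture}~\cite{PV,P4} predicts that $A(F)$ is
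a Koszul algebra. Two companion conjectures were proposed by
Positselski~\cite[Conjectures~16 and~21]{P1}: the annihilator of
a nonzero element of $A_1(F)$, and the ideal generated by
a two-dimensional subspace of $A_1(F)$, should be Koszul modules.
The Koszulity conjecture is known for local and global fields, and so
is the annihilator conjecture, under a mild restriction in the global
case~\cite{P4}. All three hold for fields with finitely many square
classes~\cite{Pst,MPPT}.

The evidence for arbitrary fields given in~\cite{P1} comes from
a refinement of the Bass--Tate lemma~\cite{BT}. Let
$R(F)\subset A(F(t))$ be the subalgebra generated by $A(F)$ and the
classes of the linear polynomials. For a quadratic extension
$E=F(\theta)$, the substitution $t=\theta$ maps $R(F)$ onto $A(E)$,
and the kernel is generated in degree~$1$
\cite[proof of Theorem~9]{P1}. To reach the conjectures along these
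lines, one would have to show that the whole resolution of $A(E)$ over
$R(F)$ is linear. The purpose of this paper is to show that this last
statement does imply all three conjectures, and that it is
\emph{equivalent} to the analogue modulo~$2$ of Goncharov's conjecture
that all mixed Tate motives come from multiple polylogarithms
(see~\cite{Gon}, and~\cite{KRS} for recent work on the rational version).

Let us introduce the terminology. A graded module $M$ over a graded
algebra $S=k\oplus S_1\oplus S_2\oplus\dotsb$ has \emph{regularity
$\le r$} if $\Tor^S_{i,j}(k,M)=0$ for $j>i+r$. The algebra $S$ is not
assumed to be Koszul here. An \emph{integrable symbol} of degree~$n$
over~$S$ is a tensor in $S_1^{\ot n}$ annihilated by each of the $n-1$
maps that multiply two neighboring factors. These tensors form a space
$C_n(S)$, and we write $C_n(F)=C_n(A(F))$.

The \emph{Arnold algebra} $\Ar_N$ (cf.~\cite{Arn}) is the commutative
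$\Z/2$-algebra generated by elements $\rho$ and $\omega_{ab}$ of
degree~$1$, where $1\le a\ne b\le N$, with the relations
\[
 \omega_{ba}=\omega_{ab}+\rho,\qquad \omega_{ab}\,\omega_{ba}=0,\qquad
 (\omega_{ab}+\omega_{ac})(\omega_{cb}+\omega_{ca})=0
\]
for distinct $a$, $b$,~$c$. A \emph{configuration} $z=(z_1,\dots,z_N)$
of distinct elements of~$F$ defines a homomorphism
$\phi_z\colon\Ar_N\to A(F)$ taking $\rho$ to $(-1)$ and $\omega_{ab}$
to $(z_a-z_b)$. Integrable symbols over $\Ar_N$ are the analogues
modulo~$2$ of iterated integrals on the space of configurations, that
is, of multiple polylogarithms. We call a symbol over $F$
\emph{polylogarithmic} if it lies in $\phi_z(C_n(\Ar_N))$ for some
configuration~$z$.

\begin{theorem}\label{main}
Consider the following assertions, each made for all infinite fields
$F$ of characteristic different from~$2$.
\begin{itemize}
\item[(P)] Every integrable symbol over $F$ is polylogarithmic.
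\item[(H)] Every integrable symbol over $F(t)$ is the sum of
an integrable symbol over $F$ and a polylogarithmic symbol over $F(t)$.
\item[(T)] For every quadratic extension $E=F(\theta)$, the
$R(F)$-module $A(E)$ has regularity~$0$.
\item[(A)] For every nonzero $u\in A_1(F)$, the $A(F)$-module $\Ann(u)$
has regularity~$\le1$.
\item[(B)] For every two-dimensional subspace $\Theta\subset A_1(F)$,
the $A(F)$-module $\Theta A(F)$ has regularity~$\le1$.
\item[(K)] The algebra $A(F)$ is Koszul.
\end{itemize}
Then
\[
 \mathrm{(P)}\Longleftrightarrow\mathrm{(H)}\Longleftrightarrow
 \mathrm{(T)}\Longrightarrow\mathrm{(A)}\Longleftrightarrow
 \mathrm{(B)}\Longrightarrow\mathrm{(K)}.
\]
\end{theorem}

In particular, the two conjectures of~\cite{P1} are equivalent for the
prime~$2$. The implications are proved unconditionally, but we neither
prove nor disprove any of the six assertions. So this paper falls short
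of settling the Koszulity conjectures themselves.

The link between annihilator ideals and the algebra is the following
observation, valid for any prime. It says that every homology class of
the algebra comes from the homology of an annihilator ideal over
a larger field. What matters is that the cyclic extension involved has
a \emph{rational} top field.

\begin{proposition}\label{generic}
Let $\ell$ be a prime, $F$ a field containing a primitive $\ell$-th
root of unity, and $A(-)$ the Milnor ring modulo~$\ell$. Let
$x\in\Tor^{A(F)}_{i,n}(k,k)$, where $k=\Z/\ell$ and $i\ge1$. Then there
are a finitely generated purely transcendental extension $E/F$ and
an $F$-automorphism $\sigma$ of $E$ of order~$\ell$ with the following
property. If $K=E^\sigma$ and $u\in A_1(K)$ is a Kummer class of $E/K$,
then the image of $x$ in $\Tor^{A(K)}_{i,n}(k,k)$ comes from
$\Tor^{A(K)}_{i-1,n}(k,\Ann(u))$. This image is nonzero whenever $x$ is.
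\end{proposition}

Section~1 collects change of rings lemmas, in the spirit
of~\cite[Section~6]{P2}. Sections~2 and~3 treat the assertions (A), (B),
and~(K). The remaining implications are proved in Sections~4 and~5.
There we use Milnor's filtration by the degree of polynomials~\cite{Mil},
which was applied to polylogarithmic complexes by Rudenko~\cite{Rud}.
Voevodsky's theorem enters only through the exact sequences for
quadratic and biquadratic extensions.

\section{Change of Rings}

In this section $k=\Z/2$. Algebras are commutative and graded with
$S_0=k$, and modules are nonnegatively graded. No finiteness conditions
are imposed. We write
\[
 H_{i,j}(S,M)=\Tor^S_{i,j}(k,M),\qquad H_{i,j}(S)=H_{i,j}(S,k).
\]
These spaces are computed by the bar complex with the terms
$S_+^{\ot i}\ot M$. They vanish for $j<i$, and $H_{n,n}(S)=C_n(S)$.
The sum $C(S)=\bigoplus_nC_n(S)$ is a connected Hopf algebra under the
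shuffle product and deconcatenation.

The words ``in degrees $<n$'' always refer to the index~$j$. Thus $S$ is
Koszul in degrees $<n$ if $H_{i,j}(S)=0$ for $i<j<n$. In this case the
Koszul complex $S\ot C(S)$ is a free resolution of~$k$ in
degrees~$<n$; see~\cite[Section~2]{PV} and~\cite[Chapter~2]{PP}.

\begin{lemma}\label{change}
Let $S\to S'$ be a homomorphism of algebras and $n\ge1$.

\textup{(a)} Suppose that, in degrees $\le n$, the $S$-module $S'$ has
regularity $\le r$ and an $S'$-module $M$ has regularity $\le r'$. Then
$M$ has regularity $\le r+r'$ over $S$ in degrees~$\le n$.

\textup{(b)} Suppose that $S'$ is Koszul in degrees $<n$ and has
regularity $\le r$ over $S$ in degrees $\le n$. Then
$H_{i,n}(S)\to H_{i,n}(S')$ is surjective for $i\le n-r$.

\textup{(c)} Suppose that $S'$ is Koszul in degrees $<n$ and has
regularity~$0$ over $S$ in degrees $<n$. Then for $1\le i<n$ there is
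an exact sequence
\[
 H_{i,n}(S)\longrightarrow H_{i,n}(S')\longrightarrow
 H_{i-1,n}(S,S')\longrightarrow H_{i-1,n}(S).
\]
\end{lemma}

\begin{proof}
Let $X$ be the bar complex computing $H(S,S')$. It is a complex of
$S'$-modules, and $X\ot^L_{S'}M=k\ot^L_SM$. Filter $X$ by the
subcomplexes $X_{\ge e}$ of elements of internal degree at least~$e$.
The ideal $S'_+$ acts by zero on the successive quotients. So we get
a spectral sequence converging to $H_{m,n}(S,M)$ from the spaces
\begin{equation}\label{terms}
 H_{q,e}(S,S')\ot H_{p,n-e}(S',M),\qquad p+q=m,\quad 0\le e\le n.
\end{equation}
This proves~(a).

Now take $M=k$, and let $D_m$ be the homology of $X_{\ge1}\ot^L_{S'}k$
in homological degree~$m$ and internal degree~$n$. Since
$X/X_{\ge1}=k$, there is an exact sequence
\[
 H_{i,n}(S)\longrightarrow H_{i,n}(S')\longrightarrow D_{i-1}
 \longrightarrow H_{i-1,n}(S).
\]
The spaces $D_m$ are computed from the terms~\eqref{terms} with
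$e\ge1$. As $S'$ is Koszul in degrees $<n$, such a term can be nonzero
only for $n=p+e$.

In case~(b) we also need $e\le q+r$, whence $n\le m+r$. So $D_{i-1}=0$
for $i\le n-r$. In case~(c), a nonzero term with $e<n$ has $e\le q$,
whence $n\le m$. Only the terms with $e=n$ remain for $m<n$, and
therefore $D_m=H_{m,n}(S,S')$ for $m\le n-2$.
\end{proof}

\begin{corollary}\label{ascent}
Suppose that $S$ is Koszul in degrees $<n$ and $S'$ has regularity
$\le1$ over $S$ in degrees $\le n$. Then $S'$ is Koszul in degrees $<n$,
and $H_{i,n}(S)\to H_{i,n}(S')$ is surjective for all $i<n$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{change}(b) successively in the degrees $1,\dots,n$.
\end{proof}

\begin{lemma}\label{hopf}
Let $S\to S'$ be a homomorphism of algebras that are Koszul in degrees
$<n$. If $C(S)\to C(S')$ is surjective in degrees $<n$, then $S'$ has
regularity~$0$ over $S$ in degrees~$<n$.
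\end{lemma}

\begin{proof}
Let $D\subset C(S')$ be the image of $C(S)$. A connected Hopf algebra is
cofree as a comodule over any quotient Hopf algebra
\cite[Section~4]{MM}. So $C(S)\simeq D\ot N$ as a left $D$-comodule, for
some graded space~$N$.

In degrees $<n$ the spaces $H(S,S')$ are computed by the complex
$S'\ot C(S)$. Its differential depends only on the component
$C(S)\to D_1\ot C(S)$ of the coaction. Hence this complex is isomorphic
to $(S'\ot D)\ot N$, which coincides with $(S'\ot C(S'))\ot N$ in
degrees $<n$. Its homology in these degrees is therefore concentrated in
$S'_0\ot C(S)$, that is, on the diagonal.
\end{proof}

\begin{lemma}\label{free}
Let $S\subset S'$ be a subalgebra such that $S'=S\ot(k\oplus U)$ as
an $S$-module, for a subspace $U\subset S'_1$. Assume that $S$ is Koszul
in degrees $\le n$. Then the projection $S'_1\to U$ along $S_1$ induces
surjections $C_m(S')\to U^{\ot m}$ for $m\le n$. If subspaces
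$P_m\subset C_m(S')$ map onto $U^{\ot m}$ for $1\le m\le n$, then
\[
 C_n(S')=C_n(S)+\textstyle\sum_{m=1}^n C_{n-m}(S)\cdot P_m.
\]
\end{lemma}

\begin{proof}
The associated graded algebra of the filtration $0\subset S\subset S'$
is the tensor product of $S$ and the algebra $k\oplus U$ with $U^2=0$.
By the K\"unneth formula, its homology algebra is
$H(S)\ot\bigoplus_mU^{\ot m}$, which is diagonal in degrees $\le n$.
The induced filtration on the bar complex of $S'$ is finite in each
internal degree. Its spectral sequence therefore degenerates in degrees
$\le n$. In these degrees the associated graded algebra of $C(S')$ is
$C(S)\ot\bigoplus_mU^{\ot m}$, and both assertions follow.
\end{proof}

\section{Annihilator Ideals and Generic Norms}

Recall the specialization maps of~\cite[Lemma~2.2]{Mil}. A discrete
valuation with a uniformizer~$\pi$ defines a ring homomorphism from the
Milnor ring of the field to that of the residue field. It takes
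$(\pi^mf)$ to the class of the residue of~$f$, for any unit~$f$. Now let
$E=F(t_1,\dots,t_N)$ and fix a point of~$F^N$. Iterating, we obtain
an algebra retraction $A(E)\to A(F)$. It takes the class of any function
that is regular and nonzero at this point to the class of its value.

\begin{proof}[Proof of Proposition~\ref{generic}]
Represent $x$ by a cycle in $A_+(F)^{\ot i}$. The last tensor factors
occurring in this cycle belong to the ideal generated by finitely many
classes $(w_1),\dots,(w_r)$, where $w_a\in F^*$.

Let $E$ be the field of rational functions over $F$ in the variables $s$
and $p_{a,b}$, where $1\le a\le r$ and $1\le b\le\ell-1$. Put
$p_{a,\ell}=w_a/(p_{a,1}\dotsm p_{a,\ell-1})$. Let $\sigma$ multiply $s$
by a primitive $\ell$-th root of unity and permute
$p_{a,1},\dots,p_{a,\ell}$ cyclically for each~$a$. Then $E=K(s)$, and
we can take $u=(s^\ell)$. This class is nonzero, so
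$\Ann(u)\subset A_+(K)$.

Each $w_a$ is a norm from $E$ to~$K$, so $(w_a)\in\Ann(u)$. Our cycle
therefore lies in the subcomplex with the terms
$A_+(K)^{\ot(i-1)}\ot\Ann(u)$, which computes
$\Tor^{A(K)}(k,\Ann(u))$. Finally, the composition
$A(F)\to A(K)\to A(E)$ has a retraction. Hence the map
$\Tor^{A(F)}(k,k)\to\Tor^{A(K)}(k,k)$ is injective.
\end{proof}

\begin{corollary}\label{AK}
Assertion~\textup{(A)} implies~\textup{(K)}. The same holds for the
analogous assertions modulo any prime~$\ell$, made for the infinite
fields containing a primitive $\ell$-th root of unity.
\end{corollary}

\begin{proof}
By~(A), the space $\Tor^{A(K)}_{i-1,n}(k,\Ann(u))$ vanishes for $n>i$.
\end{proof}

From now on $\ell=2$, and all fields are infinite of characteristic
different from~$2$. For a module $M$ over $A=A(F)$, set
\[
 h^s(M)_j=H_{j-s,\,j}(A,M).
\]
So $M$ has regularity $\le r$ if and only if $h^s(M)=0$ for $s>r$.
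A short exact sequence $0\to M'\to M\to M''\to0$ gives exact sequences
\[
 h^s(M')_j\longrightarrow h^s(M)_j\longrightarrow h^s(M'')_j
 \longrightarrow h^{s+1}(M')_j.
\]
Let $E/F$ be the quadratic extension with the class~$u$. The long exact
sequence of Galois cohomology for $E/F$
(see~\cite{Ara} or~\cite[Proposition~2]{P1}) amounts to the exact
sequence of $A$-modules
\begin{equation}\label{quadr}
 0\longrightarrow A/uA\overset{\res}{\longrightarrow}A(E)
 \overset{\cor}{\longrightarrow}\Ann(u)\longrightarrow0.
\end{equation}

\begin{lemma}\label{ann}
If $\Ann(u)$ has regularity $\le1$ in degrees $<n$, then for all
$s\ge1$
\[
 h^s(A/uA)_n=0\qquad\text{and}\qquad h^s(A(E))_n\simeq h^s(\Ann(u))_n.
\]
Consequently, $\Ann(u)$ has regularity $\le1$ in degrees $\le n$ if and
only if $A(E)$ does. Moreover, $\Ann(u)$ has regularity $\le1$ if and
only if $uA$ does.
\end{lemma}

\begin{proof}
The module $uA$ is $A/\Ann(u)$ with the grading shifted by one. Hence
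for $n\ge2$ we have
\[
 h^s(A/uA)_n\simeq h^{s+1}(uA)_n\simeq h^s(A/\Ann(u))_{n-1}
 \simeq h^{s+1}(\Ann(u))_{n-1}.
\]
For $n\le1$ and $s\ge1$, the first two of these spaces are obviously
zero. This proves the vanishing and the last assertion. The isomorphism
now follows from~\eqref{quadr}, and the equivalence follows by induction
on~$n$.
\end{proof}

\section{Biquadratic Extensions}

Let $\Theta=\{0,a,b,c\}\subset A_1(F)$ be a two-dimensional subspace.
Denote by $E_a$, $E_b$, $E_c$ the corresponding quadratic extensions and
by $L$ their composite. We use the following part of the exact sequence
conjectured in~\cite{MT,Kahn} and established
in~\cite[Corollary~18]{P1}:
\begin{equation}\label{biquadr}
 A(L)\oplus A^{\oplus3}\longrightarrow
 \bigoplus_{\theta=a,b,c}A(E_\theta)\longrightarrow\Theta\ot A
 \longrightarrow A.
\end{equation}
The first map takes $(z,f_a,f_b,f_c)$ to the triple of the elements
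$\cor_{L/E_\theta}z+\res f_\theta$. The second one takes
$y\in A(E_\theta)$ to $\theta\ot\cor y$, and the third one is the
multiplication.

\begin{proposition}\label{AB}
Suppose that $aA$, $bA$, and $cA$ have regularity $\le1$ over~$A$, and
that $bA(E_a)$ has regularity $\le1$ over $A(E_a)$. Then the ideal
$I=\Theta A$ has regularity $\le1$ over~$A$.
\end{proposition}

\begin{proof}
Put $E=E_a$. Consider the $A$-modules $X=b\cdot\res(A)\subset A(E)$ and
$Y=b\Ann(a)\subset A$. We claim that there are exact sequences
\begin{gather}
 0\longrightarrow Y\longrightarrow bA\oplus cA\longrightarrow I
 \longrightarrow0,\label{s1}\\
 0\longrightarrow X\longrightarrow bA(E)
 \overset{\cor}{\longrightarrow}Y\longrightarrow0,\label{s2}\\
 0\longrightarrow aA\longrightarrow I
 \overset{\res}{\longrightarrow}X\longrightarrow0.\label{s3}
\end{gather}
The last one is immediate from~\eqref{quadr}.

For~\eqref{s1} we have to check that $bA\cap cA=Y$. If
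$\alpha\in\Ann(a)$, then $b\alpha=c\alpha$. Conversely, let $bx=cy$.
By~\eqref{biquadr},
\[
 b\ot x+c\ot y=a\ot\alpha+b\ot\beta+c\ot\gamma
\]
with $\alpha\in\Ann(a)$, $\beta\in\Ann(b)$, and $\gamma\in\Ann(c)$.
Since $a=b+c$, we get $x=\alpha+\beta$, so $bx=b\alpha\in Y$.

In~\eqref{s2}, the transfer is surjective and annihilates $X$
by~\eqref{quadr}. Suppose that $y\in A(E)$ and $\cor(by)=0$. The element
$x=\cor y$ is annihilated by $a$ and~$b$, hence also by~$c$. So
$x=\cor y_b=\cor y_c$ for some $y_b\in A(E_b)$ and $y_c\in A(E_c)$. The
triple $(y,y_b,y_c)$ is mapped to $(a+b+c)\ot x=0$. Now~\eqref{biquadr}
gives $y=\cor_{L/E}z+\res f$, and therefore $by=b\res f\in X$.

By Lemma~\ref{ann}, the $A$-module $A(E)$ has regularity $\le1$. So
$bA(E)$ has regularity $\le2$ over~$A$ by Lemma~\ref{change}(a). Fix
$s\ge2$ and a degree~$j$. The sequences \eqref{s1}, \eqref{s2},
and~\eqref{s3} provide two injections and a surjection
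\[
 h^s(I)_j\hookrightarrow h^{s+1}(Y)_j\hookrightarrow h^{s+2}(X)_j
 \twoheadleftarrow h^{s+2}(I)_j.
\]
Thus $h^s(I)_j$ vanishes whenever $h^{s+2}(I)_j$ does. As $h^s(I)_j=0$
for $s>j$, descending induction finishes the proof.
\end{proof}

\begin{corollary}\label{equiv}
Assertions \textup{(A)} and~\textup{(B)} are equivalent.
\end{corollary}

\begin{proof}
Proposition~\ref{AB} and Lemma~\ref{ann} show that (A) implies~(B).

Conversely, let $0\ne u\in A_1(F)$. Put $A'=A(F(t))$, and let
$\Theta\subset A'_1$ be spanned by $u$ and~$(t)$. The specialization at
$t=0$ shows that the pair $(A,\,A/uA)$ is a retract of the pair
$(A',\,A'/\Theta A')$. By~(B), the module $A'/\Theta A'$ has
regularity~$0$. Hence so does $A/uA$, and $uA$ has regularity~$\le1$.
It remains to use Lemma~\ref{ann}.
\end{proof}

\begin{remark}
Proposition~\ref{AB} involves only the fields $F$ and~$E_a$. Together
with the theorem of~\cite[Section~6]{P4}, it proves (B) for every global
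field of characteristic not~$2$ that contains a square root of~$-1$.
\end{remark}

\section{Polylogarithmic Symbols and the Affine Line}

For a monic irreducible polynomial $\pi\in F[t]$, put $F_\pi=F[t]/(\pi)$.
By Milnor's theorem~\cite[Theorem~2.3]{Mil}, the residue maps
$\partial_\pi$ form an exact sequence
\begin{equation}\label{milnor}
 0\longrightarrow A_n(F)\longrightarrow A_n(F(t))\longrightarrow
 \textstyle\bigoplus_\pi A_{n-1}(F_\pi)\longrightarrow0.
\end{equation}

The defining relations of the Arnold algebras express a product of two
classes $(t-b)$ as an $A(F)$-linear combination of such classes. Taking
residues, we see that $R(F)$ is a free $A(F)$-module with the basis
consisting of $1$ and all the $(t-b)$, where $b\in F$.

Likewise, $\Ar_{N+1}$ is a free $\Ar_N$-module with the basis $1$,
$\omega_{N+1,1}$, \dots, $\omega_{N+1,N}$. Indeed, these elements
generate it. To prove their independence, map $\Ar_N$ to
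$A(\mathbb R(z_1,\dots,z_N))$. This map is an isomorphism for $N=1$ if
one replaces the target with $A(\mathbb R)=\Z/2[\rho]$. If it is
injective for~$N$, then the residues at $z_{N+1}=z_a$ prove both the
independence and the injectivity for $N+1$. In particular, all the
algebras $\Ar_N$ are Koszul by Corollary~\ref{ascent}.

Denote the set of polylogarithmic symbols by $P(F)\subset C(F)$. Any two
configurations are contained in a third one, so $P(F)$ is a graded
subalgebra. Field homomorphisms take polylogarithmic symbols to
polylogarithmic ones.

\begin{lemma}\label{special}
Let $E=F(t_1,\dots,t_N)$. If the image of a symbol $c\in C_n(F)$ in
$C_n(E)$ is polylogarithmic, then so is~$c$.
\end{lemma}

\begin{proof}
Suppose the image equals $\phi_z(p)$. Since $F$ is infinite, there is
a point of $F^N$ at which the functions $z_a$ are regular and take
distinct values $z'_a$. The retraction $A(E)\to A(F)$ attached to this
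point takes $\phi_z(p)$ to $\phi_{z'}(p)$. So $c=\phi_{z'}(p)$.
\end{proof}

Choose a well-ordering of the monic irreducible polynomials in $F[t]$
that refines the ordering by degree. Let $S_\pi\subset A(F(t))$ be the
subalgebra generated by $A(F)$ and the classes $(\pi')$ with $\pi'<\pi$.
Let $S'_\pi$ be generated by $S_\pi$ and~$(\pi)$. The algebra $S_\pi$
contains the classes of all nonzero polynomials of degree less than
$\deg\pi$. Hence the specialization $S_\pi\to A(F_\pi)$ is surjective.

An element of $A(F(t))$ belongs to $S_\pi$ if and only if its residues
vanish at all $\pi'\ge\pi$. To see the ``if'' part, take the largest
$\pi'$ with a nonzero residue and subtract an element of
$(\pi')S_{\pi'}$ having the same residue at~$\pi'$. This process
terminates by the well-ordering, and the result lies in $A(F)$
by~\eqref{milnor}. Since $S'_\pi=S_\pi+(\pi)S_\pi$, it follows that
$\partial_\pi$ induces an isomorphism of $S_\pi$-modules
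\begin{equation}\label{layer}
 S'_\pi/S_\pi\simeq A(F_\pi)
\end{equation}
lowering the degree by one.

\begin{lemma}\label{lift}
The image of $C(S_\pi)\to C(F_\pi)$ contains $P(F_\pi)$. For a quadratic
extension $E=F(\theta)$, the image of $C(R(F))\to C(E)$ contains $P(E)$.
\end{lemma}

\begin{proof}
Let $z$ be a configuration in $F_\pi$. Lift each $z_a$ to a polynomial
$\tilde z_a$ of degree less than $\deg\pi$. The differences
$\tilde z_a-\tilde z_b$ are nonzero polynomials of degree less than
$\deg\pi$. So $\phi_{\tilde z}$ takes values in $S_\pi$, and it lifts
$\phi_z$. When $\deg\pi=2$, it takes values in $R(F)$.
\end{proof}

\begin{proposition}\label{homotopy}
Assume that \textup{(P)} and~\textup{(K)} hold in degrees $<n$ for all
fields. Then for every finitely generated purely transcendental
extension $E/F$ and every $i<n$, the map
$H_{i,n}(A(F))\to H_{i,n}(A(E))$ is surjective.
\end{proposition}

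\begin{proof}
It suffices to consider $E=F(t)$. Call a subalgebra $S\subset A(F(t))$
containing $A(F)$ \emph{good} if it is Koszul in degrees $<n$ and the
maps $H_{i,n}(A(F))\to H_{i,n}(S)$ are surjective for $i<n$. The algebra
$A(F)$ is good. Homology commutes with directed unions, so a directed
union of good subalgebras is good.

Suppose that $S_\pi$ is good. By Lemma~\ref{lift} and~(P), the map
$C(S_\pi)\to C(F_\pi)$ is surjective in degrees $<n$. By
Lemma~\ref{hopf}, the $S_\pi$-module $A(F_\pi)$ has regularity~$0$ in
degrees $<n$. Then~\eqref{layer} shows that $S'_\pi$ has regularity
$\le1$ over $S_\pi$ in degrees $\le n$. So $S'_\pi$ is good by
Corollary~\ref{ascent}. By transfinite induction, $A(F(t))$ is good.
\end{proof}

\section{Proof of the Main Theorem}

All the remaining implications are deduced from the following statement
about a single degree.

\begin{proposition}\label{step}
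Let $n\ge1$. Assume that \textup{(P)} holds in degrees $<n$ for all
fields. Then the following holds for all fields~$F$.

\textup{(a)} Assertions \textup{(T)} and~\textup{(A)} are true in
degrees~$<n$.

\textup{(b)} The algebra $A(F)$ is Koszul in degrees~$\le n$.

\textup{(c)} For every $c\in C_n(F)$ there are a finitely generated
purely transcendental extension $E/F$, an $F$-automorphism $\sigma$
of~$E$ of order~$2$, and a symbol $c_1\in C_n(E)$ such that
$c=c_1+\sigma c_1$ in $C_n(E)$.
\end{proposition}

\begin{proof}
By induction on~$n$, we may assume that (K) holds in degrees $<n$. The
algebra $R(F)$ is free over $A(F)$ with generators of degree $\le1$. By
Corollary~\ref{ascent}, it is Koszul in degrees $<n$, and the maps
\begin{equation}\label{toR}
 H_{q,n}(A(F))\longrightarrow H_{q,n}(R(F)),\qquad q<n,
\end{equation}
are surjective.

(a) Lemmas~\ref{lift} and~\ref{hopf} give (T) in degrees $<n$. By
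Lemma~\ref{change}(a), the $A(F)$-module $A(E)$ then has regularity
$\le1$ in degrees $<n$ for every quadratic extension $E/F$. So does the
corresponding annihilator ideal, by Lemma~\ref{ann}.

(b) Suppose the contrary. Let $i<n$ be the least integer such that
$H_{i,n}(A(F))\ne0$ for some field~$F$; clearly $i\ge1$. Choose
a nonzero class $x$ in this space, and let $E$, $K$, and~$u$ be provided
by Proposition~\ref{generic}. Put $A=A(K)$ and $R=R(K)$, and choose
a generator of $E$ over~$K$, so that $A(E)$ becomes an $R$-module. We
will show that $H_{i-1,n}(A,\Ann(u))=0$, in contradiction with that
proposition.

By part~(a) and Lemma~\ref{change}(c), there is an exact sequence
\[
 H_{i,n}(R)\longrightarrow H_{i,n}(A(E))\longrightarrow
 H_{i-1,n}(R,A(E))\longrightarrow H_{i-1,n}(R).
\]
The last term is zero by~\eqref{toR} and the minimality of~$i$. The
homomorphism $A(F)\to A(E)$ factors through~$R$, and $E$ is purely
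transcendental over~$F$. So the first arrow is surjective by
Proposition~\ref{homotopy}. Hence $H_{i-1,n}(R,A(E))=0$.

Let $U\subset R_1$ be the span of the classes $(t-b)$, where $b\in K$.
There is an exact sequence of $R$-modules
$0\to U\to k\ot_AR\to k\to0$, in which $U$ is a trivial module placed in
degree~$1$. Since $R$ is free over~$A$, we obtain an exact sequence
\[
 U\ot H_{i-1,n-1}(R,A(E))\longrightarrow H_{i-1,n}(A,A(E))
 \longrightarrow H_{i-1,n}(R,A(E)).
\]
Its first term vanishes by part~(a), because $i-1<n-1$. Thus
$H_{i-1,n}(A,A(E))=0$. By part~(a) and Lemma~\ref{ann}, this space is
isomorphic to $H_{i-1,n}(A,\Ann(u))$.

(c) Apply Proposition~\ref{generic} to $c\in H_{n,n}(A(F))$, and again
put $A=A(K)$. For an $A$-module $M$ with $M_0=0$, the space
$h^1(M)_n=H_{n-1,n}(A,M)$ is just the space of cycles in
$A_1^{\ot(n-1)}\ot M_1$. So the image of $c$ over~$K$ is an element of
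$h^1(\Ann(u))_n$.

The components of positive degree in~\eqref{quadr} form an exact
sequence
\[
 0\longrightarrow(A/uA)_+\longrightarrow A_+(E)
 \overset{\cor}{\longrightarrow}\Ann(u)\longrightarrow0.
\]
The obstruction to lifting $c$ to $h^1(A_+(E))_n$ lies in the middle
term of the exact sequence
\[
 h^1(k)_n\longrightarrow h^2((A/uA)_+)_n\longrightarrow h^2(A/uA)_n.
\]
The left term vanishes by part~(b). The right one vanishes by part~(a)
and Lemma~\ref{ann}. Hence there is a cycle in
$A_1^{\ot(n-1)}\ot A_1(E)$ that is mapped to $c$ by the transfer in the
last factor. Its image $c_1$ in $A_1(E)^{\ot n}$ is an integrable
symbol. We have $\res\cor y=y+\sigma y$ for $y\in A_1(E)$, and $\sigma$
acts trivially on the other factors. So $c=c_1+\sigma c_1$ in $C_n(E)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollaries~\ref{AK} and~\ref{equiv} give
(A)$\,\Leftrightarrow\,$(B)$\,\Rightarrow\,$(K). By
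Proposition~\ref{step}(a), assertion (P) implies (T) and~(A). It also
trivially implies~(H).

It remains to deduce (P) from each of (H) and~(T). We argue by induction
on the degree~$n$, for all fields at once; the case $n=0$ is trivial.
Let $c\in C_n(F)$, and take $E$, $\sigma$, and $c_1$ from
Proposition~\ref{step}(c). Put $K=E^\sigma$. We claim that
\begin{equation}\label{claim}
 c_1=c_0+p,\qquad\text{where $c_0$ comes from $C_n(K)$ and
 $p\in P_n(E)$.}
\end{equation}
Granting this, we get $c=c_1+\sigma c_1=p+\sigma p\in P_n(E)$, because
$\sigma c_0=c_0$ and the coefficients are in~$\Z/2$. Then
$c\in P_n(F)$ by Lemma~\ref{special}.

If (H) holds, we apply it to the variables of $E$ one at a time. This
gives~\eqref{claim} with $c_0$ coming even from $C_n(F)$.

Suppose that (T) holds, and write $E=K(\theta)$. By
Proposition~\ref{step}(b), the algebras $A(K)$ and $A(E)$ are Koszul in
degrees $\le n$. Lemma~\ref{change}(b) with $r=0$ shows that $c_1$ is
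the image of a symbol $\tilde c\in C_n(R(K))$ under the substitution
$t=\theta$.

Let $U\subset R_1(K)$ be the span of the classes $(t-b)$. Denote by
$P'_m\subset C_m(R(K))$ the union of the images of $C_m(\Ar_{N+1})$ for
all the configurations $(b_1,\dots,b_N,t)$ with $b_a\in K$. This is
a subspace, and it maps onto $U^{\ot m}$ by the first assertion of
Lemma~\ref{free} applied to $\Ar_N\subset\Ar_{N+1}$. The second
assertion of the same lemma, applied to $A(K)\subset R(K)$, gives
\[
 \tilde c\in C_n(K)+\textstyle\sum_{m=1}^nC_{n-m}(K)\cdot P'_m.
\]
By the induction assumption, $C_{n-m}(K)=P_{n-m}(K)$ for $m\ge1$. The
substitution $t=\theta$ takes $P'_m$ into $P_m(E)$, because
$(b_1,\dots,b_N,\theta)$ is a configuration in~$E$. Since $P(E)$ is
a subalgebra, \eqref{claim} follows.
\end{proof}

\begin{remark}
Assertion (P) is true in degrees $\le2$, since $C_2(F)$ is spanned by
the Steinberg tensors $(x)\ot(1-x)$. Proposition~\ref{step} shows what
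a proof of (H) in higher degrees would yield. If (H) holds for all
fields in degrees $\le m$, then so do (P), (T), and~(A), and all the
algebras $A(F)$ are Koszul in degrees $\le m+1$. We do not know whether
(A) or (K) implies~(P).
\end{remark}

\end{document}
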